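# A short proof of He's obstruction to non-negative curvature in cohomogeneity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. He, extending work of Grove, Verdiani, Wilking and Ziller, showed that a large family of cohomogeneity one manifolds admits no invariant metric of non-negative sectional curvature. We give a short proof of the full theorem. Its only curvature inputs are the Riccati and Gauss equations, and it needs no classification of class one representations.

## 1. Introduction

Let $K'$ be a compact Lie group, not necessarily connected. Let it act orthogonally on $\mathbb R^{k+1}$, $k\ge2$, transitively on the unit sphere $\mathbb S^k=K'/H'$.

**Theorem 1** (He [He]). *Let $\rho:K'\to SO(m)$ be a faithful irreducible representation with $\rho(H')\subset SO(m-1)$, which is not the representation of $K'$ on $\mathbb R^{k+1}$. Let $n\ge m+2$, $G=SO(n)$ and*
$$K^-=\rho(K')\times SO(n-m),\quad K^+=\rho(H')\times SO(n-m+1),\quad H=\rho(H')\times SO(n-m).$$
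*Then the cohomogeneity one manifold $M$ with diagram $H\subset\{K^-,K^+\}\subset G$ has no $G$-invariant metric with $\sec\ge0$.*

The excluded representation is the one whose unit sphere is the $K'$-space $K'/H'$. In that case $M$ is homogeneous and does carry such a metric.

**Previous proofs.** Grove, Verdiani, Wilking and Ziller [GVWZ, Theorem 3.2] proved Theorem 1 under two extra hypotheses: $\mathbb R^{k+1}$ does not occur in $\mathrm{Sym}^2\rho$, and $\rho(K')$ is not transitive on $\mathbb S^{m-1}$.

The only proof of the full theorem that I know of is in [He]. It classifies the irreducible representations with an $H'$-fixed vector (the class one representations), using branching theorems of Lepowsky and Kostant. It then finds the Weyl group case by case, applies Wilking's rigidity theorem for Jacobi fields [Wi], and evaluates the curvature formula of [GZ].

**What is new.** We keep the strategy of [GVWZ] and their choice of 2-plane: find parallel Killing fields, then derive an impossible differential inequality. The three substantial parts of He's proof are replaced as follows.

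1. The classification of representations and the Weyl group computation are replaced by one observation: any two vectors of $\mathbb R^{k+1}$ are negated by a single element of $K'$ (Lemma 1).
2. Wilking's theorem is replaced by the convexity of one function (Lemma 2). This convexity is due to Verdiani and Ziller [VZ, Theorem A]. In our setting it has a proof of a few lines, which we include.
3. The curvature computation is replaced by the Gauss equation of a flat torus (Lemma 3).

The proof does not distinguish real, complex and quaternionic types. It also settles a point that both earlier proofs pass over. If $n=m+2$ and $\rho$ is not of real type, the $K^-$-module $\mathbb R^m\otimes\mathbb R^2$ is reducible, so Schur's lemma alone does not determine the metric on it. Step 2 below handles this.

Besides the basic structure of cohomogeneity one manifolds [GWZ, §1], we quote only the classical list of groups transitive on spheres. Sections 2–4 prove Theorem 1. Section 5 is a complement on He's reducible, unitary and symplectic variants.

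## 2. Set-up and an algebraic lemma

Write $\mathbb R^n=V\oplus E$ with $V=\mathbb R^m$ and $\dim E\ge2$. Regard $K'$ as a subgroup of $SO(V)$. For a unit vector $v\in V$ fixed by $H'$, we have
$$K^-=K'\times SO(E),\qquad K^+=H'\times SO(\mathbb Rv\oplus E),\qquad H=H'\times SO(E).$$
We write $v^\perp$ for the orthogonal complement of $v$ in $V$.

Let $g$ be an invariant metric. By [GWZ, §1] there is a unit speed geodesic $c$, normal to the orbits, with isotropy group $K^-$ at $t=0$, $H$ for $0<t<L$, and $\gamma K^+\gamma^{-1}$ at $t=L$. Here $\gamma$ lies in the identity component of the normalizer of $H$. Such a $\gamma$ preserves the $H$-isotypic components $E$ and $V^{H'}$ of $\mathbb R^n$. After replacing $v$ by $\gamma v$, we may therefore assume that $\gamma=1$.

Put $T=c'$. The normal space of the orbit at $c(0)$ is $\mathbb R^{k+1}$, and $x=T(0)$ has stabilizer $H'$ in $K'$. The normal space at $c(L)$ is the $K^+$-module $\mathbb Rv\oplus E$, with $T(L)\in\mathbb Rv$. Fix $\sigma\in K'$ with $\sigma x=-x$, so that $\sigma c(t)=c(-t)$.

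By Montgomery–Samelson and Borel (see [Be, 7.13]), the compact connected groups acting effectively and transitively on a sphere are
$$SO(p),\ U(p),\ SU(p),\ Sp(p),\ Sp(p)U(1),\ Sp(p)Sp(1),\ G_2,\ Spin(7),\ Spin(9). \tag{1}$$
The actions are the standard linear ones. The last three groups act on $\mathbb S^6$, $\mathbb S^7$ and $\mathbb S^{15}$.

**Lemma 1.** (a) *We have $\sigma v=\pm v$.*

(b) *There is a unit vector $w\in V$ orthogonal to $v$ and to $\mathfrak k'v$.*

*Proof.* Define the equivariant map $\pi:\mathbb S^k\to V$ by $\pi(hx)=hv$ for $h\in K'$.

(a) Every group in (1) contains $-I$, except $SO(p)$ and $SU(p)$ with $p\ge3$ odd, and $G_2$. These exceptions are transitive on orthonormal 2-frames (Hermitian ones for $SU(p)$). So for any $y,y'\in\mathbb S^k$, some element of $K'$ negates both $y$ and $y'$. Hence
$$\langle\pi(-y),\pi(-y')\rangle=\langle\pi(y),\pi(y')\rangle .$$
It follows that the images of the equivariant maps $\pi_\pm(y)=\frac12(\pi(y)\pm\pi(-y))$ span mutually orthogonal invariant subspaces $V_\pm$. By irreducibility one of them is zero. Thus $\sigma v=\pi(-x)=\pm v$.

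(b) Otherwise $\mathfrak k'v=v^\perp$, and the identity component $K'_0$ is transitive on $\mathbb S^{m-1}$. An element acting trivially on $\mathbb S^k$ fixes $\pi(\mathbb S^k)$, which spans $V$. So $K'_0$ acts effectively on both spheres.

In (1), isomorphic groups act on spheres of the same dimension. Indeed, the only locally isomorphic pairs acting in different dimensions are $SO(p)$ and $Spin(p)$ for $p=3,5,6,7,9$, and these are not isomorphic. Hence $m-1=k$. Then $\pi:\mathbb S^k\to\mathbb S^{m-1}$ is a covering, and so an equivariant diffeomorphism. This is the excluded case. ∎

## 3. Two general lemmas

Give $\mathfrak g$ the invariant inner product $\langle X,Y\rangle=-\frac12\operatorname{tr}XY$. Let $X^*$ be the Killing field of $X\in\mathfrak g$, and define a symmetric operator $P_t$ on $\mathfrak g$ by
$$g(X^*,Y^*)_{c(t)}=\langle P_tX,Y\rangle .$$
At regular points of $c$, it is invertible on $\mathfrak h^\perp$. For $\xi\in\mathfrak h^\perp$, define the *dual field* $\hat\xi(t)=(P_t^{-1}\xi)^*_{c(t)}$. It is characterized by
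$$\hat\xi\perp T,\qquad g(\hat\xi,Z^*)=\langle\xi,Z\rangle\quad\text{for all }Z\in\mathfrak g .$$
In particular, if $h\in G$ satisfies $hc(t)=c(2t_0-t)$ for all $t$, then
$$dh\,\hat\xi(t)=\widehat{\mathrm{Ad}_h\xi}\,(2t_0-t). \tag{2}$$

**Lemma 2** (cf. [VZ]). (a) *If $\xi$ is orthogonal to the isotropy algebra $\mathfrak k$ of a singular point $c(t_0)$, then $\hat\xi$ extends smoothly across $t_0$.*

(b) *If $\sec\ge0$, then $|\hat\xi|^2$ is convex on $(0,L)$. If it is constant there, so is $P_t^{-1}\xi$.*

*Proof.* (a) The form $\langle\xi,\cdot\rangle$ is a covector on the tangent space $\mathfrak g/\mathfrak k$ of the singular orbit at $c(t_0)$. Pull it back to $c(t)$ by the equivariant projection of a tubular neighbourhood onto that orbit. The result is smooth in $t$, vanishes on $T$, and takes the value $\langle\xi,Z\rangle$ on $Z^*$. So its metric dual is $\hat\xi$.

(b) Let $S=\nabla T$ be the shape operator of the regular orbits, and let $R_T=R(\cdot,T)T$. Then $S$ is symmetric, $(Z^*)'=SZ^*$, and $S'+S^2+R_T=0$. Differentiating the constant $g(\hat\xi,Z^*)$ gives $\hat\xi'=-S\hat\xi$. Hence $\hat\xi''=(2S^2+R_T)\hat\xi$, and
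$$(|\hat\xi|^2)''=6|S\hat\xi|^2+2g(R_T\hat\xi,\hat\xi)\ge0 .$$
If $|\hat\xi|^2$ is constant, then $S\hat\xi=0=\hat\xi'$. So $\hat\xi$ solves $J'=SJ$. The solutions of this equation are exactly the fields $Z^*$ with $Z\in\mathfrak h^\perp$ constant. ∎

**Lemma 3.** *Let $X,Y\in\mathfrak h^\perp$ and $0<t<L$. At $c(t)$ we have*
$$\nabla g(X^*,Y^*)=\langle P_t'X,Y\rangle\,T-\hat\zeta,\qquad \zeta=[X,P_tY]+[Y,P_tX]. \tag{3}$$
*If $X$ and $Y$ commute and are linearly independent, then*
$$4\,|X^*\wedge Y^*|^2\sec(X^*,Y^*)=|\nabla g(X^*,Y^*)|^2-g\big(\nabla|X^*|^2,\nabla|Y^*|^2\big). \tag{4}$$

*Proof.* The $T$-component of (3) is clear. For $Z\in\mathfrak g$, the field $Z^*$ is Killing and $[Z^*,X^*]=-[Z,X]^*$. Hence
$$Z^*g(X^*,Y^*)=-\langle[Z,X],P_tY\rangle-\langle[Z,Y],P_tX\rangle=-\langle Z,\zeta\rangle .$$
This shows that $\zeta\perp\mathfrak h$ and proves (3).

If $[X,Y]=0$, the Killing equation gives $\nabla_{X^*}Y^*=-\frac12\nabla g(X^*,Y^*)$, and likewise for the pairs $(X,X)$ and $(Y,Y)$. The abelian group generated by $X$ and $Y$ preserves the three inner products. So its orbit through $c(t)$ is a flat surface, and the three gradients are normal to it. Multiplied by $-\frac12$, they are therefore its second fundamental form, and (4) is the Gauss equation. ∎

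## 4. Proof of Theorem 1

Suppose that $\sec\ge0$. Write $a\wedge b=ab^{\mathsf T}-ba^{\mathsf T}\in\mathfrak g$, so that $\langle Z,a\wedge b\rangle=\langle a,Zb\rangle$. Throughout, $e,e'$ denotes an arbitrary orthonormal pair in $E$. For $a,b\in V$,
$$[a\wedge e,b\wedge e]=b\wedge a,\qquad [a\wedge e,b\wedge e']=\langle a,b\rangle\,e'\wedge e. \tag{5}$$

Let $\mathfrak q=V\wedge E$. Its orthogonal complement in $\mathfrak h^\perp$ is the fixed space of $SO(E)\subset H$, so $P_t$ preserves $\mathfrak q$. The restriction $P_0|_{\mathfrak q}$ is invertible and commutes with $K^-$.

**Step 1. For $a\in v^\perp$, the vector $P_t^{-1}(a\wedge e)$ is independent of $t$.**

Since $a\wedge e\perp\mathfrak k^\pm$, Lemma 2 shows that $\varphi_a=|\widehat{a\wedge e}|^2$ is smooth across $0$ and $L$, and convex on $[0,L]$.

Let $\tau\in K^+$ be $-1$ on $\mathrm{span}(v,e')$ and $+1$ on its orthogonal complement. It reverses $c$ at $L$ and fixes $a\wedge e$. By (2), $\varphi_a'(L)=0$. Hence $\varphi_a'\le0$ on $[0,L]$.

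By Lemma 1(a), $\sigma a$ also lies in $v^\perp$. By (2), $\varphi_a(t)=\varphi_{\sigma a}(-t)$, so $\varphi_a'(0)=-\varphi_{\sigma a}'(0)\ge0$. By convexity $\varphi_a$ is constant, and Lemma 2(b) gives the claim.

**Step 2. After scaling $g$, there is a smooth function $f$ on $[0,L]$, with $f(0)=0$ and $f(L)=1$, such that**
$$P_t(a\wedge e)=\big(a-f(t)\langle a,v\rangle v\big)\wedge e\qquad\text{for all }a\in V. \tag{6}$$

Consider the $K'$-invariant bilinear form $\beta(a,b)=\langle P_0^{-1}(a\wedge e),b\wedge e'\rangle$ on $V$. For $a,b\in v^\perp$, Step 1 shows that $\beta(a,b)=g(\widehat{a\wedge e},\widehat{b\wedge e'})$ at every $t\in[0,L]$. At $t=L$, the isometry $\tau$ fixes the first vector and negates the second. So $\beta$ vanishes on $v^\perp\times v^\perp$ and has rank at most $2$. But $m\ge3$, because $\dim K'\ge2$. Irreducibility therefore forces $\beta=0$.

The invariant form $\langle P_0^{-1}(a\wedge e),b\wedge e\rangle$ is symmetric, hence a multiple of $\langle a,b\rangle$. By $SO(E)$-invariance the factor does not depend on $e$. So $P_0|_{\mathfrak q}$ is scalar, and we scale $g$ to make it the identity.

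By Step 1, $P_t$ is then the identity on $v^\perp\wedge E$. Being symmetric, it preserves $v\wedge E$. By $SO(E)$-invariance it acts there as a scalar $1-f(t)$. Finally, $f(L)=1$ because $v\wedge E\subset\mathfrak k^+$.

**Step 3. The contradiction.**

Take $w$ from Lemma 1(b) and put
$$X=(v+w)\wedge e,\qquad Y=(v-w)\wedge e' .$$
These generate rotations of orthogonal planes, so they commute. By (6), $P_tX=X-f\,v\wedge e$ and $P_tY=Y-f\,v\wedge e'$. By (5),
$$[X,P_tX]=-f\,v\wedge w,\qquad [Y,P_tY]=f\,v\wedge w,\qquad [X,P_tY]+[Y,P_tX]=0 .$$

Since $w\perp\mathfrak k'v$, we have $v\wedge w\perp\mathfrak k^-$. Hence also $v\wedge w\perp\mathfrak k^+=\mathfrak h+v\wedge E$. By Lemma 2(a), the field $N=\widehat{v\wedge w}$ is bounded on $[0,L]$. Formula (3) gives
$$\nabla|X^*|^2=-f'T+2fN,\qquad \nabla|Y^*|^2=-f'T-2fN,\qquad \nabla g(X^*,Y^*)=0 .$$
By (4), the assumption $\sec\ge0$ now yields
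$$(f')^2\le4|N|^2f^2 .$$
Thus $|f'|\le C|f|$ for a constant $C$. Since $f(0)=0$, Gronwall's inequality gives $f\equiv0$. This contradicts $f(L)=1$ and proves Theorem 1. ∎

## 5. Complement: reducible, unitary and symplectic representations

Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, and write $\mathsf G$ for $SO$, $U$ or $Sp$ accordingly. Let $\mathbb F^n=V\oplus E$ with $\dim_{\mathbb F}E\ge2$, and let $K'\subset\mathsf G(V)$ be any faithful representation with an $H'$-fixed unit vector $v$. Define $M$ by $G=\mathsf G(\mathbb F^n)$ and
$$K^-=K'\times\mathsf G(E),\qquad K^+=H'\times\mathsf G(v\mathbb F\oplus E),\qquad H=H'\times\mathsf G(E).$$
As in Section 2, each invariant metric realizes this diagram along a normal geodesic for some unit vector $v\in V^{H'}$. We say that this $v$ *belongs to* the metric.

Call an irreducible representation $W$ *large* if $\dim_{\mathbb R}W\ge k+2$ and $\dim_{\mathbb F}W\ge2$. The second condition follows from the first if $W$ is non-trivial and $W^{H'}\neq0$. Indeed, if it failed, then $k=2$, so $H'$ would contain a maximal torus and act trivially on $W$. Then $K'=K'_0H'$ would act trivially too.

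**Theorem 2.** *Let $v$ belong to the invariant metric $g$, and let $V_v$ be the subrepresentation generated by $v$. If every irreducible summand of $V_v$ is large, then $g$ has negative sectional curvature somewhere.*

*In particular, $M$ has no invariant metric with $\sec\ge0$ if every irreducible summand of $V$ with a non-zero $H'$-fixed vector is large.*

The proofs of Theorem 3.1 and of the two theorems in Section 6 of [He] treat metrics whose vector $v$ lies in one large summand. Theorem 2 contains these cases, without the extra conditions on multiplicities imposed there.

*Proof.* Suppose that $\sec\ge0$. Let $\dagger$ denote the conjugate transpose. Use $a\wedge b=ab^\dagger-ba^\dagger$ and $\langle X,Y\rangle=-\frac12\operatorname{Re}\operatorname{tr}XY$, and take orthogonal complements in $V$ over $\mathbb F$. Section 3 is unchanged, and (5) holds whenever $a^\dagger b$ is real. The proof of Lemma 1(a) gives orthogonal subrepresentations $V_\pm\subset V_v$, and $v=v_++v_-$ with $v_\pm=\pi_\pm(x)$ and $\sigma v_\pm=\pm v_\pm$.

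*Step 1.* If $v_+$ or $v_-$ vanishes, nothing changes. Otherwise the argument of Step 1 applies to all $a\perp v_+,v_-$. To extend it to all $a\in v^\perp$, it suffices to show that $\varphi_a'(0)=0$.

For small $y\in\mathbb R^{k+1}$, define a Hermitian operator $B(y)$ on $V$ by
$$a^\dagger B(y)a=\langle P^{-1}(a\wedge e),a\wedge e\rangle,$$
where $P$ is the metric operator on $\mathfrak q$ at $\exp y$. By $\mathsf G(E)$-invariance, the right side is independent of $e$ and is a Hermitian form in $a$.

The derivative $\dot B=dB_0$ is linear in $y$ and $K'$-equivariant. The operator $\dot B(x)$ kills $\{v_+,v_-\}^\perp$ and anticommutes with $\sigma$. So $\dot B(x)=v_+\lambda v_-^\dagger+v_-\bar\lambda v_+^\dagger$ for some $\lambda\in\mathbb F$. By equivariance,
$$\dot B(y)|_{V_-}=\pi_+(y)\,\lambda\,\pi_-(y)^\dagger\qquad(y\in\mathbb S^k).$$

Suppose that $\lambda\ne0$. Then these maps have rank one, and by linearity the sum of any two has rank at most one. So any two share an image or a kernel. It follows that they all share an image or all share a kernel. Hence $v_+\mathbb F$ or $v_-\mathbb F$ is an invariant line in $V_v$, contrary to largeness. Therefore $\dot B=0$, and $\varphi_a'(0)=a^\dagger\dot B(x)a=0$.

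*Step 2.* If $\mathbb F\ne\mathbb R$, an element of $\mathsf G(E)$ fixes $e$ and negates $e'$, so $\beta=0$. If $\mathbb F=\mathbb R$, then $\beta$ vanishes on $v^\perp\times v^\perp$ as before. Its left and right kernels are subrepresentations of codimension at most $2$. By largeness they contain $v$, and again $\beta=0$.

Thus $P_0(a\wedge e)=Aa\wedge e$, where $A$ is positive Hermitian and commutes with $K'$. Choose an irreducible $W\subset V$, not orthogonal to $v$, on which $A$ is a scalar $\alpha$. It is a quotient of $V_v$, hence large. Let $z$ be the positive multiple of $Av$ whose projection $u$ to $W$ is a unit vector. Then $H'$ fixes $u$.

By Step 1, $P_t=P_0$ on $A^{-1}(v^\perp)\wedge E=z^\perp\wedge E$. Symmetry and $\mathsf G(E)$-invariance give
$$P_t(a\wedge e)=(Aa-f(t)\,zz^\dagger a)\wedge e .$$
Here $f(0)=0$, and $f(L)\ne0$ because $P_L(v\wedge e)=0$.

*Step 3.* We claim that $\mathfrak k'u+u\mathbb F\ne W$. Otherwise $K'$ is transitive on the projective space of $W$. The orbit $K'u$ has dimension at most $k<\dim_{\mathbb R}W-1$. It would therefore reduce the Hopf bundle to a lower-dimensional subgroup of the unit scalars. For $\mathbb F=\mathbb R$ there is no such subgroup. For $\mathbb F\neq\mathbb R$ there is no such reduction, because the clutching map over a projective line has degree $\pm1$.

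So there is a unit vector $w\in W$ that is real-orthogonal to $\mathfrak k'u+u\mathbb F$. The elements $X=(u+w)\wedge e$ and $Y=(u-w)\wedge e'$ commute. Since $z^\dagger(u\pm w)=1$, we have
$$P_tX=\alpha X-f\,z\wedge e,\qquad P_tY=\alpha Y-f\,z\wedge e' .$$
Put $\xi_\pm=z\wedge(u\pm w)$. For $Z\in\mathfrak k'$ we have $\langle Z,\xi_\pm\rangle=\operatorname{Re}u^\dagger Z(u\pm w)=0$. Hence $\xi_\pm\perp\mathfrak k^-$, and $\hat\xi_\pm$ is smooth on $[0,L)$.

By (3) and (5), the three gradients in (4) are $-f'T+2f\hat\xi_\pm$ and $0$. So
$$(f')^2\le-4f^2g(\hat\xi_+,\hat\xi_-).$$
Gronwall's inequality gives $f=0$ on $[0,L)$. By continuity $f(L)=0$, a contradiction. ∎

**Remark.** One large summand of $V$ is not enough to exclude *all* invariant metrics. So Theorem 3.1 in the arXiv version of [He] must be read with a restriction on $v$, as above.

For example, take $(K',H')=(SO(3),SO(2))$, $V=\mathbb Rv_0\oplus\mathbb R^5$ with $\mathbb R^5$ irreducible, and $v\in\mathbb R^5$. Rotations of the plane $V^{H'}$ centralize $H$. By [GWZ, §1], replacing $v$ by $v_0$ does not change the $G$-manifold $M$. The group $\bar G=K'\times SO(\mathbb Rv_0\oplus E)$ acts on the unit sphere $\Sigma$ of $\mathbb R^3\oplus(\mathbb Rv_0\oplus E)$ with the resulting diagram $H\subset\{K^-,K^+\}$. Hence $M=G\times_{\bar G}\Sigma$, which has an invariant metric with $\sec\ge0$ by O'Neill's formula.
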